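\documentclass{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\O}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mn}{\mathfrak n}
\newcommand{\mz}{\mathfrak z}
\newcommand{\ox}{{\overline x}}
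\newcommand{\wtOm}{\widetilde\Omega}
\newcommand{\et}{{\mathrm{\acute et}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Higgs}{\mathrm{Higgs}}
\newcommand{\isomarrow}{\xrightarrow{\sim}}
\DeclareMathOperator{\HTlog}{HTlog}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tw}{Tw}

\begin{document}
\title[The sheafified correspondence for singular rigid spaces]{The sheafified $p$-adic non-abelian Hodge correspondence for singular rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heuer's sheafified non-abelian Hodge correspondence $R^1\nu_\ast G\cong\Higgs_G$ describes $v$-topological torsors under a rigid group $G$ on a smooth rigid space. We remove the smoothness assumption. At every point of every rigid space, and for every $G$, germs of $v$-topological $G$-torsors are equivalent to germs of $G$-Higgs bundles. Given a $B_{\mathrm{dR}}^+/\xi^2$-lift of a suitable hypercover, which we show exists for every affinoid, these equivalences glue to an isomorphism of sheaves for all algebraic and all commutative $G$.

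We determine exactly for which rigid groups they always glue. The answer is a Lie-theoretic condition which fails for $\GL_n(\O^+)$ when $n\geq2$. We also show that on singular spaces the isomorphism cannot be made canonical.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a perfectoid field over $\Q_p$ and let $G$ be a rigid group over $K$ with Lie algebra $\mg$. For a rigid space $X$ over $K$, let $\nu:X_v\to X_\et$ be the projection from the $v$-site. The local problem of $p$-adic non-abelian Hodge theory is to compute $R^1\nu_\ast G$, the sheaf of isomorphism classes of $G$-torsors on $X_v$. For \emph{smooth} $X$, Heuer \cite[Theorems 1.2 and 4.1]{H} solved it by constructing a canonical isomorphism
\begin{equation}\label{eq:Heuer}
\HTlog:R^1\nu_\ast G\isomarrow\Higgs_G
\end{equation}
onto the sheaf of isomorphism classes of $G$-Higgs bundles. It is functorial in $X$, $G$ and $K$.

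In this article we determine what becomes of \eqref{eq:Heuer} when $X$ has arbitrary singularities.

\subsection{The sheafified correspondence for singular spaces}
On a smooth space $Y$, a $G$-Higgs bundle is an \'etale $G$-torsor $E$ with a section $\theta$ of $\ad E\otimes\Omega^1_Y\{-1\}$ satisfying $\theta\wedge\theta=0$. As usual in Hodge theory, we extend this notion by testing on smooth spaces.

\begin{Definition}\label{d:Higgs}
A \textbf{$G$-Higgs bundle} on a rigid space $X$ consists of a $G$-Higgs bundle on $Y$ for every morphism $Y\to X$ from a smooth rigid space, together with transitive pullback isomorphisms for all morphisms $Y'\to Y$ over $X$. We write $\Higgs_G$ for the sheafification on $X_\et$ of the presheaf of isomorphism classes.
\end{Definition}

For smooth $X$ this is the usual notion. For $\GL_n$ it describes the Higgs bundles on the \'eh-site studied by Cai--Liu \cite{CL}. The underlying torsor need not be \'etale-locally trivial on $X$, see Remark~\ref{r:not-etale}.

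By a \emph{lift} $\bX$ of $X$ we mean a lift to $B_{\mathrm{dR}}^+/\xi^2$ of a suitable truncated proper hypercover $Y_\bullet\to X$ by smooth spaces (Definition~\ref{d:lift}). Our main result is the following.

\begin{Theorem}\label{t:main}
Let $X$ be a rigid space over $K$ with a lift $\bX$. Let $G$ be the analytification of an algebraic group, or a commutative rigid group, or more generally any rigid group that satisfies the Engel condition of Definition~\ref{d:Engel}. Then there is an isomorphism of sheaves of pointed sets on $X_\et$
\[\HTlog_{\bX}:R^1\nu_\ast G\isomarrow\Higgs_G.\]
It is functorial in $G$ and in $(X,\bX)$, and compatible with \eqref{eq:Heuer} under pullback to $Y_0$.
\end{Theorem}

We prove that lifts exist for all affinoids, for all algebraic varieties and, if $K$ is algebraically closed, for all proper rigid spaces (Proposition~\ref{p:lifts}). So on \emph{any} rigid space the two sheaves are isomorphic over every affinoid open. If $X$ is quasi-compact and defined over a discretely valued subfield with perfect residue field, no choices are needed (Remark~\ref{r:arithmetic}).

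On stalks, we need no assumption on $X$ or $G$, and we obtain an equivalence of categories without any smallness condition.

\begin{Theorem}\label{t:germs}
Let $\ox$ be a geometric point of any rigid space $X$ over $K$. Choose a lift of an open neighbourhood of $\ox$, and a base point over $\ox$ in the sense of \S\ref{s:base-points}. These induce for every rigid group $G$ an equivalence of groupoids, natural in $G$,
\[\{\text{germs at $\ox$ of $G$-Higgs bundles}\}\isomarrow\{\text{germs at $\ox$ of $v$-topological $G$-torsors}\}.\]
Here germs are taken in the \'etale topology of $X$.
\end{Theorem}

\subsection{Optimality}
One might hope that Heuer's theorem holds verbatim on every rigid space, for all $G$ and without choices. We show that both hopes are false.

\begin{Definition}\label{d:Engel}
The group $G$ satisfies the \textbf{Engel condition} if for every geometric point $\Spa(C,C^+)$ over $K$ and every $A\in\mg\otimes_KC$, there is $g\in G(C,C^+)$ such that
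\[\Ad(g)=e^{\ad A}\quad\text{on the Engel subalgebra }\ \mg^0(A):=\ker\big((\ad A)^{\dim\mg}\big).\]
\end{Definition}

The inverse of \eqref{eq:Heuer} is defined by twisting a small Higgs bundle with the exponential of its Higgs field. Given a lift, such twists also make sense on singular spaces. They depend on a reduction of the Higgs--Tate torsor on which the exponential converges. We call such a reduction a \emph{ball} (\S\ref{s:balls}), and every Higgs bundle admits one \'etale-locally.

\begin{Theorem}\label{t:iff}
For a rigid group $G$ over $K$, the following are equivalent:
\begin{enumerate}
\item $G$ satisfies the Engel condition.
\item For every rigid space $X$ over $K$ with a lift, there is a morphism of sheaves $\Higgs_G\to R^1\nu_\ast G$ which sends the class of any Higgs bundle on any $U\in X_\et$ to the class of its twist along any ball.
\end{enumerate}
In this case, the morphism in (2) is unique, and it is the inverse of $\HTlog_\bX$.
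\end{Theorem}

A quasi-compact group satisfies the Engel condition only if $\mg$ is abelian (Example~\ref{ex:Engel}). Hence the correspondence extends to singular spaces for $\GL_n$, whereas for $\GL_n(\O^+)$ with $n\geq2$ it extends in general only stalk by stalk. This distinction is invisible on smooth spaces.

\begin{Theorem}\label{t:not-canonical}
Already for $G=\G_a$, the isomorphism \eqref{eq:Heuer} has no extension to all rigid spaces that is functorial in $X$ and $K$.
\end{Theorem}

\subsection{Strategy}
One cannot obtain Theorem~\ref{t:main} by applying \eqref{eq:Heuer} on a resolution $Y\to X$. Isomorphism classes do not descend. Moreover, one has to work on a neighbourhood of an entire fibre, which in general has no toric chart, and on which one cannot make the Higgs field small by going up a toric tower.

Instead, we choose $Y_\bullet$ so that every fibre contains a point $z_0$ over which all first-vertex maps are smooth. A lift of $z_0$ then determines a ball along the whole fibre, and by properness on a neighbourhood. This proves Theorem~\ref{t:germs}. Two lifts of $z_0$ differ by a tangent vector $t$. On a smooth space, $t$ is close to the value of a vector field, which identifies the two twists. There is no such vector field if the singularity varies in moduli. We replace it by a germ of an exponential map at the possibly large element $A=\theta(t)$ of $\mg$. This is where the Engel condition enters. Whitney's family of four lines shows that it is necessary.

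\subsection{Relation to previous works}
The closest earlier result for singular spaces is due to Cai--Liu \cite{CL}. They extend the $p$-adic Simpson correspondence of Faltings \cite{Fa} and Heuer \cite{H3} for vector bundles to singular \emph{proper} spaces, by applying it on a lifted hypercover by smooth proper spaces. This does not apply to affinoids or germs, and does not compute $R^1\nu_\ast G$. The use of lifted hypercovers goes back to Guo's Hodge--Tate decomposition \cite{Guo}. The gerbe-twisted equivalence of Bhatt--Zhang \cite[Theorem 4.2.2]{Bh} and the results on $G$-torsors in \cite{HWZ} and \cite{HX} concern smooth spaces.

The twisting construction itself is not new: It originates in \cite{Fa} and \cite{AGT}, and is developed in \cite{H3}, \cite{HX} and \cite{AGT2}. The canonical Higgs field is due to Rodr\'iguez Camargo \cite{RC}, building on work of Pan, and to Heuer--Xu \cite{HX} for general $G$. We use the results of \cite{H} on smooth spaces as an input.

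We do not treat the perfectoid families or the higher direct images considered in \cite{H}. We also leave open whether a non-canonical global isomorphism exists on spaces that have no lift.

\section*{Setup, conventions and notation}
Rigid spaces are adic spaces locally of finite type over $\Spa(K,\O_K)$, and we also regard them as $v$-sheaves. Let $\bB=B_{\mathrm{dR}}^+(K)/\xi^2$ and $K\{1\}=\xi\bB$. For smooth $Y$, set $\wtOm_Y=\Omega^1_Y\{-1\}$ and let $\cT_Y$ be its dual, considered as a $v$-vector bundle.

Torsors are right torsors in the $v$-topology. We write sections of $\ad V=V\times^G\mg$ as $[v,c]$. A torsor is \emph{\'etale} if it is \'etale-locally trivial. On smooth spaces, these are the same as torsors on the \'etale site \cite[Lemma 3.10]{H}.

A geometric point is $\Spa(C,C^+)$ with $C$ complete and algebraically closed and $C^+$ an open and bounded valuation subring. When we take germs at $\ox\to X$, we let $C$ be a completed algebraic closure of the residue field. Then $\ox$ is the limit of its \'etale neighbourhoods, and the values of functions on these are dense in $C$. ``Near $\ox$'' means ``on an \'etale neighbourhood of $\ox$''.

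A \emph{cover} is a proper surjective morphism with smooth source. We use the following facts.
\begin{enumerate}
\item[(F1)] Every quasi-compact rigid space $X$ in characteristic $0$ has a cover which is an isomorphism over the smooth locus of $X_{\mathrm{red}}$ \cite{Te}.
\item[(F2)] In characteristic $0$, a proper morphism from a smooth to a reduced rigid space is smooth over a dense Zariski-open subset \cite[Theorem 2.29]{BH}. In particular, pullback along a cover of a smooth space is injective on differential forms.
\item[(F3)] A surjective morphism locally of finite type from an adic space to a geometric point has a section \cite[Lemma 9.5]{Sch}.
\item[(F4)] Torsors under a rigid group $H$ on perfectoid spaces are \'etale, hence they are trivial on geometric points. For any open subgroup $H'\subseteq H$, the sheaf $H/H'$ is a $v$-sheaf and turns cofiltered limits of affinoid perfectoid spaces into colimits \cite[Theorems 1.1, 1.5, Proposition 1.6]{H2}.
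\end{enumerate}

\section{Good hypercovers and their lifts}
\subsection{Good hypercovers}
By a \textbf{hypercover} of $X$ we mean a truncated semi-simplicial rigid space $Y_\bullet=(Y_n)_{0\leq n\leq3}$ over $X$ such that the boundary maps $Y_n\to M_n$ are proper and surjective. Here $M_0=X$, $M_1=Y_0\times_XY_0$, and in general $M_n$ is the space of compatible $(n+1)$-tuples of $(n-1)$-simplices. Proper surjections are $v$-covers. Hence torsors on $X$ are the same as torsors on $Y_0,Y_1,Y_2$ with transitive pullback isomorphisms along the face maps.

\begin{Definition}
The \textbf{good locus} of $Y_\bullet$ is the largest open subspace of $Y_0$ over which the first-vertex maps $Y_n\to Y_0$ are smooth for all $n\leq3$. The hypercover is \textbf{good} if all $Y_n$ are smooth and the good locus surjects onto $X$.
\end{Definition}

\begin{Lemma}\label{l:good}
Let $X$ be a quasi-compact rigid space over a non-archimedean field of characteristic $0$. For every hypercover $Y'_\bullet$ of $X$, for example the constant one, there is a good hypercover with a morphism $Y_\bullet\to Y'_\bullet$. The same holds for schemes of finite type over an affinoid algebra, with regular schemes in place of smooth spaces.
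\end{Lemma}
\begin{proof}
We construct reduced Zariski-closed subspaces $X_{\mathrm{red}}=X_0\supseteq X_1\supseteq\cdots$ and smooth spaces $Z_I\to Y'_n$ for all tuples $I=(i_0,\dots,i_n)$ with $n\leq3$, such that $Z_I$ lies over $X_{\max I}$.

Suppose that $X_k$ and the $Z_I$ with $\max I<k$ are given. Let $Z_k$ be a cover of $Y'_0\times_XX_k$. For $\max I=k$ and $n\geq1$, we proceed by induction on $n$. Let $M_I$ be the space of compatible tuples of points of the $Z_J$, where $J$ runs through the faces of $I$. Let $Z_I$ be a cover of $M_I\times_{M'_n}Y'_n$.

By (F2), the finitely many maps $Z_I\to Z_k$ with $i_0=\max I=k$ are smooth away from a nowhere dense Zariski-closed subset $N\subseteq Z_k$. Let $N'\to N$ be a resolution as in (F1). By (F2) again, $Z_k$ and $N'$ are smooth over $X_k$ away from a nowhere dense Zariski-closed subset $X_{k+1}\subseteq X_k$. Comparing relative dimensions on each connected component of $Z_k$, we see that $N$ contains no fibre over $X_k\setminus X_{k+1}$.

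The process stops because $\dim X_k$ decreases. The spaces $Y_n=\coprod_{I=(i_0,\dots,i_n)}Z_I$ form a hypercover. Only tuples with $\max I\leq k$ contribute over $X\setminus X_{k+1}$. So the part of $Z_k\setminus N$ over $X\setminus X_{k+1}$ lies in the good locus, and it surjects onto $X_k\setminus X_{k+1}$. The proof for schemes is the same, using resolution and generic smoothness for excellent $\Q$-schemes.
\end{proof}

\subsection{Existence of lifts}
\begin{Definition}\label{d:lift}
A \textbf{lift} $\bX$ of $X$ is a good hypercover $Y_\bullet\to X$ together with a semi-simplicial smooth adic space $\bY_\bullet$ over $\bB$ that reduces to $Y_\bullet$. A morphism $(X',\bX')\to(X,\bX)$ is a morphism $f:X'\to X$ together with a morphism $\bY'_\bullet\to\bY_\bullet$ whose reduction lies over $f$.
\end{Definition}

\begin{Proposition}\label{p:lifts}
A rigid space $X$ has a lift in each of the following cases.
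\begin{enumerate}
\item $X$ is the analytification of a separated scheme of finite type over an affinoid $K$-algebra. In fact, the analytification of any good hypercover of this scheme lifts.
\item $X$ is the base change of a quasi-compact rigid space over a complete discretely valued subfield $K_0\subseteq K$ with perfect residue field.
\item $X$ is proper and $K$ is algebraically closed.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) A good hypercover of the scheme exists by Lemma~\ref{l:good}. It is a finite diagram of schemes of finite type over some $R=K\langle T_1,\dots,T_d\rangle$. As $R$ is a regular $\Q$-algebra, it is a filtered colimit of smooth $\Q$-algebras $R_i$ by Popescu's theorem \cite{Po}. The diagram descends to some $R_i$. Cover its terms by finitely many affine opens $\Spec R_i[u]/(f_1,\dots,f_r)$, where $u$ is a finite set of variables. In each chart, the module of relations between the $f_j$ over the noetherian ring $R[u]$ is finitely generated. After increasing $i$, it is generated by relations that hold over $R_i[u]$.

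Since $R_i$ is smooth over $\Q$, the map $R_i\to R$ lifts to $\mathbf R=\bB\langle T_1,\dots,T_d\rangle$. We base change the diagram along this lift and analytify over $\Spa\mathbf R$. The result has charts $\mathbf R\langle p^nu\rangle/(f_j)$. As $R[u]\to R\langle p^nu\rangle$ is flat, every relation between the $f_j$ modulo $\xi$ lifts to a relation over $\mathbf R\langle p^nu\rangle$.

It follows that the charts are flat over $\bB$. Indeed, suppose $\xi h=\sum r_jf_j$. After subtracting a lifted relation, all $r_j$ are divisible by $\xi$, so $h\in(\xi,f_1,\dots,f_r)$. A flat lift of a smooth space is smooth, as one sees by lifting \'etale coordinates. This proves (1).

(2) Base change a good hypercover over $K_0$ along the canonical map $K_0\to\bB$.

(3) We follow \cite{Guo}. By the spreading out theorem of Conrad--Gabber \cite[Corollary 13.16]{BMS}, $X$ is the fibre over a $K$-point of a proper morphism $\mathcal X\to S$ of rigid spaces over a field $K_0$ as in (2). We may assume that $S$ is affinoid and that $\O(S)\to K$ is injective. Then the point lies in every non-empty Zariski-open subset of $S$. Let $\mathcal Y_\bullet$ be a good hypercover of $\mathcal X$. By (F2), both $S$ and the maps $\mathcal Y_n\to S$ are smooth near the point. Hence the fibre of $\mathcal Y_\bullet$ is a good hypercover of $X$. The point lifts to $S(\bB)$, and pullback along this lift gives $\bY_\bullet$.
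\end{proof}

\subsection{Higgs bundles as descent data}\label{s:descent}
Let $Y_\bullet\to X$ be a hypercover by smooth spaces and set $\cT_n=\cT_{Y_n}$. A \textbf{field} on a $G$-torsor $V$ on $X$ is a system of linear maps of $v$-vector bundles $\theta:\cT_n\to\ad V|_{Y_n}$ which is compatible with the face maps and satisfies $[\theta(t),\theta(t')]=0$. We call $(V,\theta)$ a \textbf{pair}. The next lemma is a variant of the descent results in \cite{HJ}, \cite{Guo} and \cite{CL}.

\begin{Lemma}\label{l:descent}
Restriction to $Y_\bullet$ is an equivalence from $G$-Higgs bundles on $X$ to pairs $(E,\theta)$ such that $E|_{Y_0}$ is \'etale.
\end{Lemma}
\begin{proof}
Let $(E,\theta)$ be such a pair and let $Y\to X$ be a morphism from a smooth connected affinoid. Choose covers
\[Z\to Y\times_XY_0,\qquad Z_1\to(Z\times_YZ)\times_{M_1}Y_1,\]
and let $f:Z\to Y$ be the projection. By (F2), $f$ is smooth over a dense Zariski-open $Y^\circ\subseteq Y$, where it has \'etale-local sections. So $E|_{Y^\circ}$ is \'etale. A torsor on a smooth space which is \'etale on a Zariski-dense open is \'etale \cite[Corollary 1.9]{H}. Hence $E|_Y$ is \'etale.

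We claim that $\theta|_Z$ descends to $Y$. Since $\ad E|_Y$ is locally free, it suffices to show that the injection of $\Omega^1_Y$ into the coherent sheaf $F\subseteq f_\ast\Omega^1_Z$ of forms whose two pullbacks to $Z_1$ agree is surjective. Over $Y^\circ$, the two pullbacks of $\omega\in F$ to the smooth space $Z\times_YZ$ agree, so $\omega=f^\ast i^\ast\omega$ for any local section $i$ of $f$. Hence $F/\Omega^1_Y$ is torsion. Let $Z'$ be a connected component of $Z$ that surjects onto $Y$. Then $\omega|_{Z'}=f^\ast\omega'$ for a meromorphic form $\omega'$ on $Y$.

Every prime divisor of $Y$ is dominated by a prime divisor of $Z'$. At a general point of the latter, after a finite field extension, there are formal coordinates in which the divisors are $y_1=0$ and $z_1=0$, and $f$ is given by $y_1=z_1^e$ and $y_i=z_i$ for $i>1$. The form $\sum a_i\,dy_i$ pulls back to $ea_1z_1^{e-1}dz_1+\sum_{i>1}a_i\,dz_i$. This has a pole as soon as some $a_i$ has one along $y_1=0$. Therefore $\omega'$ is regular. Now $\omega-f^\ast\omega'\in F$ vanishes on $Z'$. It then vanishes on $Z$, because the part of $Z_1$ over $Z'\times_YZ$ is a cover of $Z$. This proves the claim.

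The descended form $\theta_Y$ satisfies $\theta_Y\wedge\theta_Y=0$ by (F2). Any two maps from a smooth space to $Y_0$ over $X$ are joined by a map to $Y_1$ after passing to a cover. So $\theta_Y$ is characterised by the property that it agrees with $\theta$ on every smooth space over $Y\times_XY_0$. It is thus independent of choices and compatible with pullback, and we obtain a Higgs bundle on $X$. Finally, if $(E,\theta)$ comes from a Higgs bundle $(E_Y)_Y$, then the isomorphism $E_Y|_Z\cong E|_Z$ descends to $Y$, as we can check on $Z_1$. Hence the two constructions are quasi-inverse.
\end{proof}

\section{Local exponentials on rigid groups}
\subsection{Small subgroups}
By the $p$-adic Lie correspondence \cite[\S3]{H2}, we can fix a finite free $\O_K$-lattice in $\mg$, with associated $\O^+$-module $\mg_0$, such that $[\mg_0,\mg_0]\subseteq p^2\mg_0$ and such that $\exp$ identifies $\mg_0$ with an open subgroup $G_0\subseteq G$. Here the group law on $\mg_0$ is the Baker--Campbell--Hausdorff product $\ast$. Set $\mg_k=p^k\mg_0$ and $G_k=\exp(\mg_k)$. For any section $g$ of $G$, we have
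\begin{equation}\label{eq:conj}
g\exp(c)g^{-1}=\exp(\Ad(g)c)\quad\text{whenever $c$ and $\Ad(g)c$ lie in $\mg_0$.}
\end{equation}
Indeed, replace $c$ by $\tau c$. At each geometric point, both sides become analytic functions on the disc $|\tau|\leq1$ that agree near $0$.

\begin{Lemma}\label{l:spread}
Let $H'\subseteq H$ be an open subgroup of a rigid group and let $V$ be an $H$-torsor on a rigid space $X$. Every $v\in V(\ox)$ lies in a unique germ at $\ox$ of an $H'$-reduction of $V$.
\end{Lemma}
\begin{proof}
Let $F=V/H'$. We need $\varinjlim F(U)=F(\ox)$, where $U$ runs through the \'etale neighbourhoods of $\ox$. We may assume that $X$ is affinoid and that the $U\to X$ are compositions of rational opens and finite \'etale maps. Choose affinoid perfectoid $v$-covers $X'\to X$ and $X''\to X'\times_XX'$ such that $V$ is trivial on $X'$. Then $F(U)$ is the equaliser of $F(U\times_XX')\rightrightarrows F(U\times_XX'')$, and similarly for $\ox$. Now use (F4) and the exactness of filtered colimits.
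\end{proof}

\subsection{The Engel condition}
\begin{Example}\label{ex:Engel}
\begin{enumerate}
\item If $\mg$ is abelian, the Engel condition holds with $g=1$.
\item It holds for every algebraic group $G$. Indeed, $\Ad(G)$ is a linear algebraic group whose Lie algebra contains $\ad A$, and hence its nilpotent part $D$. Any $g\in G(C)$ with $\Ad(g)=e^D$ will do.
\item If $G$ is quasi-compact and $\mg$ is not abelian, it fails. Over an algebraically closed field, $\mg$ contains $A$ with $\ad A$ nilpotent and non-zero. If some $\ad B$ has a non-zero eigenvalue, take a corresponding eigenvector. Otherwise take any non-central element. The set of all $e^{\tau\ad A}$ is unbounded, whereas $\Ad(G)$ is bounded.
\end{enumerate}
\end{Example}

The Engel condition provides a substitute for the exponential near any point of $\mg$.

\begin{Proposition}\label{p:local-exp}
Suppose that $G$ satisfies the Engel condition. Let $\ox$ be a geometric point of a rigid space $X$ and let $A\in\mg(\ox)$. Then there are integers $m\geq k\geq0$, an \'etale neighbourhood $U$ of $\ox$, a section $a\in\mg(U)$ with $a(\ox)\in A+\mg_k$, and a morphism $\phi:a+\mg_k\to G$ of $v$-sheaves over $U$, such that $\Ad(G_m)$ preserves $a+\mg_k$ and
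\begin{align}
\phi(\Ad(u)\beta)&=u\,\phi(\beta)\,u^{-1}&&\text{for }u\in G_m,\label{eq:equiv}\\
\phi(\beta+c)&=\exp(c)\,\phi(\beta)&&\text{for }c\in\mg_m\text{ with }[\beta,c]=0.\label{eq:add}
\end{align}
\end{Proposition}
\begin{proof}
We first construct $\phi$ over a universal parameter space.

\emph{Step 1: Spreading out the Engel subalgebra.} Let $a$ be the tautological section of $\mg\otimes\O$ on the rigid space $\mg$. The local ring at the image of $A$ is henselian. So on an affinoid neighbourhood $M_0$ of this point there is an $\ad a$-stable decomposition into free modules
\[\mg\otimes\O_{M_0}=\mh\oplus\mn\]
such that $\mh$ specialises to $\mg^0(A)$ and $\ad a$ is invertible on $\mn$. Choose $N\geq2$ such that $p^{N-1}(\ad a|_\mn)^{-1}$ has entries in $\O^+$ in some basis. Choose a basis of $\mh$ in which $\ad a$ is strictly upper triangular at $A$. After rescaling the basis vectors and shrinking $M_0$, the matrix of $\ad a|_\mh$ has entries in $p^N\O^+$.

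At every point of $M_0$, the fibre of $\mh$ is then the sum of the generalised eigenspaces of $\ad a$ for the eigenvalues with $|\lambda|\leq|p|^N$, and $\mn$ is the sum of the others. The ultrametric inequality gives
\[a\in\mh,\qquad[\mh,\mh]\subseteq\mh,\qquad[\mh,\mn]\subseteq\mn.\]
Let $\Lambda\subseteq\mh$ be the $\O^+$-span of the basis. After multiplying it by a power of $p$, we have $\Lambda\subseteq\mg_0$, $[\Lambda,\Lambda]\subseteq p^N\Lambda$ and $[a,\Lambda]\subseteq p^N\Lambda$. Consider the reduced Zariski-closed subspace
\[M=\{(a,g)\in M_0\times G\mid\Ad(g)=e^{\ad a}\text{ on }\mh\}.\]
In Steps 2 and 3 we work over $M$. All bounds only depend on the affinoid $M_0$, and all identities can be checked on geometric points.

\emph{Step 2: The exponential on $a+\Lambda$.} The series $\ast$ converges on the Lie lattice $\O^+a\ltimes\Lambda$ and makes it a group with normal subgroup $\Lambda$. For $\beta\in a+\Lambda$ we have $\beta\ast(-a)\in\Lambda$, so we can define
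\[\psi(\beta)=\exp(\beta\ast(-a))\cdot g\in G.\]
Then $\Ad(\psi(\beta))=e^{\ad\beta}$ on $\mh$. If $c\in\Lambda$ commutes with $\beta$, then $\beta+c=c\ast\beta$, and so
\begin{equation}\label{eq:psi-add}
\psi(\beta+c)=\exp(c)\psi(\beta).
\end{equation}
For any $c\in\Lambda$, we have $e^{\ad c}\beta=c\ast\beta\ast(-c)$ and $a\ast(-c)\ast(-a)=-\Ad(g)c$. By \eqref{eq:conj}, it follows that
\begin{equation}\label{eq:psi-equiv}
\psi(e^{\ad c}\beta)=\exp(c)\exp(\beta\ast(-a))\exp(-\Ad(g)c)\,g=\exp(c)\psi(\beta)\exp(-c).
\end{equation}

\emph{Step 3: Extension by conjugation.} The map $(n,h)\mapsto e^{\ad n}(a+h)-a$ on a neighbourhood of $0$ in $\mn\oplus\mh$ has the invertible linear term $[n,a]+h$. By the inverse function theorem it is an open immersion on a smaller neighbourhood, which we fix. For $k\gg0$, every $\beta\in a+\mg_k$ is uniquely of the form $e^{\ad n}(a+h)$ with $(n,h)$ in this neighbourhood. Moreover $(n,h)$ tends to $0$ uniformly as $k\to\infty$. Set
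\[\phi(\beta)=\exp(n)\,\psi(a+h)\exp(-n).\]
Take $k$ large and $m\gg k$. Then $\Ad(G_m)$ preserves $a+\mg_k$, because $a$ is bounded.

Let $u\in G_m$. By the inverse function theorem, $u\exp(n)=\exp(n')\exp(c)$ with small $n'\in\mn$ and $c\in\Lambda$. Then $\Ad(u)\beta=e^{\ad n'}(e^{\ad c}(a+h))$, and \eqref{eq:equiv} follows from \eqref{eq:psi-equiv}.

Let $c\in\mg_m$ commute with $\beta$. Then $c'=e^{-\ad n}c$ commutes with $a+h$. As $h$ is small, $\ad(a+h)$ is invertible on $\mn$, so $c'$ is a small element of $\mh$. Since $\beta+c=e^{\ad n}(a+h+c')$, equation \eqref{eq:add} follows from \eqref{eq:psi-add}.

\emph{Step 4: $M$ is smooth.} To check this, we may assume that $K$ is algebraically closed and work near a $K$-point $(a_1,g_1)$. Write $\mh_1$ and $\phi_1$ for the fibres of $\mh$ and $\phi$ at this point. For $\beta=e^{\ad n}(a_1+h)$ close to $a_1$, the description by eigenvalues shows that the fibre of $\mh$ at $\beta$ is $e^{\ad n}\mh_1$. By Step 2, $(\beta,\phi_1(\beta))$ lies in $M$. Hence the fibre of $M$ over $\beta$ is
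\[\phi_1(\beta)\exp(n)\,Z\exp(-n),\]
where $Z\subseteq G$ is the pointwise stabiliser of $\mh_1$. So $M$ is locally the product of a polydisc with $Z$. The latter is smooth, being a rigid group in characteristic $0$.

\emph{Step 5: Approximation.} The Engel condition gives a point $(A,g)\in M(\ox)$. Choose \'etale coordinates on an open neighbourhood $M'\subseteq M$ of it. They define a local homeomorphism $M'(\ox)\to\mathbb A^d(\ox)$. Approximating the coordinates of $(A,g)$ by functions near $\ox$, we find an \'etale neighbourhood $U'$ and a map $U'\to\mathbb A^d$ whose value at $\ox$ lifts to a point $(A',g')\in M'(\ox)$ with $A'\in A+\mg_k$. Now pull back $a$ and $\phi$ to $U=U'\times_{\mathbb A^d}M'$.
\end{proof}

\section{Twisting along a hypercover}
\subsection{Balls and twists}\label{s:balls}
Let $Y_\bullet\to X$ be a hypercover. In this section we allow $\cT_\bullet$ to be any semi-simplicial $v$-vector bundle over $Y_\bullet$. This means that $\cT_n$ is a $v$-vector bundle on $Y_n$, with linear face maps $\cT_n\to d_i^\ast\cT_{n-1}$ that need not be isomorphisms. Fields and pairs are defined as in \S\ref{s:descent}. Let $\cL_\bullet$ be a $\cT_\bullet$-torsor, that is, a semi-simplicial system of $\cT_n$-torsors with equivariant face maps.

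\begin{Definition}
A \textbf{ball} for a pair $(V,\theta)$ consists of a $G_k$-reduction $V^+\subseteq V$ for some $k\geq0$, and subsheaves $\cB_n\subseteq\cL_n$ for $n\leq2$ which are preserved by the face maps, such that $\cB_n$ is a torsor on $Y_n$ under
\[\cT_n^+:=\theta^{-1}(\ad V^+),\qquad\text{where }\ad V^+=V^+\times^{G_k}\mg_k.\]
\end{Definition}

For $v\in V^+$ and $c\in\mg_k$, let $\exp([v,c])$ be the automorphism of $V$ that sends $v$ to $v\exp(c)$. Since $\theta$ has commuting image, $\exp\circ\,\theta$ is an action of $\cT_n^+$ on $V|_{Y_n}$ that fixes $\theta$. Form the $G$-torsors
\[V'_n=\cB_n\times^{\cT_n^+}V,\qquad[b+t,v]=[b,\exp(\theta(t))v].\]
They inherit fields via the local isomorphisms $v\mapsto[b,v]$. The face maps induce morphisms of $G$-torsors $V'_n\to d_i^\ast V'_{n-1}$, which are automatically isomorphisms. So the $V'_n$ descend to a pair $(V',\theta')$ on $X$, the \textbf{twist} of $(V,\theta)$ along the ball.

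In the same way, the pushouts of the $\cL_n$ along $\theta$ descend to an $\ad V$-torsor $\cP$ on $X$. It comes with compatible maps $\mu:\cL_n\to\cP$. This lets us describe balls on $X$ itself. For fixed $V^+$, the rules
\[\cP^+=\mu(\cB_n)+\ad V^+,\qquad\cB_n=\mu^{-1}(\cP^+)\]
identify balls with those $\ad V^+$-reductions $\cP^+\subseteq\cP$ for which $\mu^{-1}(\cP^+)\to Y_n$ is surjective for $n\leq2$.

\subsection{Centres}
\begin{Definition}
A \textbf{centre} for $(V,\theta)$ at $\ox$ is an element $\sigma\in\cP(\ox)$ which lies in $\mu(\cL_n(z))$ for every geometric point $z$ of $Y_n\times_X\ox$ and all $n\leq2$. A ball \textbf{passes through} $\sigma$ if $\sigma\in\cP^+(\ox)$.
\end{Definition}

\begin{Lemma}\label{l:centre}
Let $\sigma$ be a centre. For every $v\in V(\ox)$ and $k\geq0$, there is a unique germ of a ball through $\sigma$ whose $G_k$-reduction contains $v$. The germs of the twists along these balls are canonically isomorphic. The resulting germ $\Tw_\sigma(V,\theta)$ is functorial in $(V,\theta,\sigma)$ and natural in $G$.
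\end{Lemma}
\begin{proof}
By Lemma~\ref{l:spread}, $v$ determines a germ $V^+$. The sheaf $\cP/\ad V^+$ is $v$-locally isomorphic to $\mg/\mg_k$, so by the same proof $\sigma$ determines a germ $\cP^+$. Set $\cB_n=\mu^{-1}(\cP^+)$. This is open in $\cL_n$, and $v$-locally $\cL_n\to Y_n$ is the projection of an affine space. Hence the image of $\cB_n$ is an open subspace of $Y_n$. It contains the fibre over $\ox$ because $\sigma$ is a centre. Since $Y_n\to X$ is proper, it is all of $Y_n$ after shrinking the neighbourhood. This gives existence and uniqueness.

Consider two balls through $\sigma$ such that $\ad V_1^+\subseteq\ad V_2^+$ at $\ox$. This inclusion is an open condition, so it holds near $\ox$. By uniqueness, $\cP_1^+\subseteq\cP_2^+$ near $\ox$, so the first ball is contained in the second. The two exponentials agree on $\ad V_1^+$ by \eqref{eq:conj}. Thus $[b,v]\mapsto[b,v]$ is an isomorphism between the twists. These isomorphisms are transitive, and any two balls through $\sigma$ contain a third. For a homomorphism $G\to G'$, choose $k$ so that $\mg_k$ maps into $\mg'_0$, and argue in the same way.
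\end{proof}

The following is the key step in passing from stalks to sheaves.

\begin{Proposition}\label{p:change}
Suppose that $G$ satisfies the Engel condition. For any two centres $\sigma,\sigma'$ at $\ox$, the germs $\Tw_\sigma(V,\theta)$ and $\Tw_{\sigma'}(V,\theta)$ have isomorphic underlying torsors.
\end{Proposition}
\begin{proof}
Choose $v_0\in V(\ox)$ and write $\sigma-\sigma'=[v_0,A]$. Let $k,m,a,\phi$ be as in Proposition~\ref{p:local-exp}. Let $V^+$ be the $G_m$-reduction containing $v_0$. Let $\cB_\bullet$ and $\cB'_\bullet$ be the corresponding balls through $\sigma$ and $\sigma'$, given by $\cP^+$ and $\cP'^+$.

For local sections $v,q,q'$ of $V^+,\cP^+,\cP'^+$, write $q-q'=[v,\beta]$. The condition $\beta\in a+\mg_k$ does not depend on $v,q,q'$, because $a+\mg_k$ is stable under $\mg_m$ and $\Ad(G_m)$. It is an open condition and holds at $\ox$, so it holds near $\ox$. We can therefore define a map on $Y_n$ by
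\[\cB_n\times^{\cT_n^+}V^+\to\cB'_n\times^{\cT_n^+}V,\qquad[b,v]\mapsto[b',v\phi(\beta)],\]
where $b'$ is any local section of $\cB'_n$ and $\theta(b-b')=[v,\beta]$.

To see that this is well-defined, let $t\in\cT_n^+$ and write $\theta(t)=[v,c]$. Then $c\in\mg_m$ commutes with $\beta$. Replacing $b'$ by $b'+t$ replaces $\beta$ by $\beta-c$, and by \eqref{eq:add},
\[[b'+t,v\phi(\beta-c)]=[b',v\exp(c)\exp(-c)\phi(\beta)]=[b',v\phi(\beta)].\]
Similarly, the equivalent representatives $(b+t,v)$ and $(b,v\exp(c))$ are both sent to $[b',v\exp(c)\phi(\beta)]$.

Replacing $v$ by $vu$ for $u\in G_m$ replaces $\beta$ by $\Ad(u^{-1})\beta$. So the map is $G_m$-equivariant by \eqref{eq:equiv}, and it extends to an isomorphism of $G$-torsors. The formula is compatible with the face maps, hence this isomorphism descends.
\end{proof}

\subsection{Base points}\label{s:base-points}
Now assume that $Y_\bullet$ is good and that $\cT_n=\cT_{Y_n}$. By (F3), $\ox$ lifts to a point $z_0$ of the good locus. A \textbf{base point} of $\cL_\bullet$ over $\ox$ is such a $z_0$ together with an element $\ell\in\cL_0(z_0)$. Base points exist by (F4).

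\begin{Lemma}\label{l:base}
For every pair $(V,\theta)$ and every $\ell\in\cL_0(z_0)$, the element $\mu(\ell)$ is a centre. Every ball defined near $\ox$ passes through a centre of this form.
\end{Lemma}
\begin{proof}
Let $z$ be a geometric point of $Y_n\times_X\ox$ with $n\leq2$. By (F3), we can fill boundaries of simplices up to dimension $3$. Doing so one simplex at a time, we find a point $w$ of $Y_{n+1}$ with first vertex $z_0$ and opposite face $z$. As $Y_{n+1}\to Y_0$ is smooth at $w$, the map $\cT_{n+1}(w)\to\cT_0(z_0)$ is surjective, where we regard $z_0$ as a point over the field of definition of $z$. Hence $\ell$ lifts to some $\ell_w\in\cL_{n+1}(w)$. The image $\ell_z\in\cL_n(z)$ of $\ell_w$ satisfies $\mu(\ell_z)=\mu(\ell_w)=\mu(\ell)$.

For the second part, the fibre of $\cB_0$ over $z_0$ is an open subspace of an affine space over $\ox$ which surjects onto $\ox$. It has a section by (F3).
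\end{proof}

We thus get an endofunctor $\Tw_\ell:=\Tw_{\mu(\ell)}$ of the groupoid of germs of pairs at $\ox$.

\begin{Lemma}\label{l:additive}
Let $\cL_\bullet$ and $\cL'_\bullet$ be $\cT_\bullet$-torsors with base points $\ell$ and $\ell'$ at $z_0$. Let $\ell+\ell'$ be the induced base point of their Baer sum. Then $\Tw_{\ell'}\circ\Tw_\ell\cong\Tw_{\ell+\ell'}$. In particular, $\Tw_\ell$ is an equivalence, with quasi-inverse $\Tw_{-\ell}$ defined by the opposite torsor.
\end{Lemma}
\begin{proof}
Let $\cB_\bullet$ and $\cB'_\bullet$ be the balls for $(V,\theta)$ that contain $\ell$ and $\ell'$, for the same $V^+$. The twist of $V^+$ along $\cB_\bullet$ is a reduction of $\Tw_\ell V$ which defines the same subgroups $\cT_n^+$. So $\cB'_\bullet$ is also a ball for $\Tw_\ell(V,\theta)$, and it contains $\ell'$. Now
\[\cB'_n\times^{\cT_n^+}(\cB_n\times^{\cT_n^+}V)=(\cB_n+\cB'_n)\times^{\cT_n^+}V,\]
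and $\cB_\bullet+\cB'_\bullet$ is the ball containing $\ell+\ell'$. For the trivial torsor with base point $0$, the ball is $\cT_\bullet^+$ and the twist is the identity.
\end{proof}

\section{From $G$-Higgs bundles to $v$-topological $G$-bundles and back}
\subsection{The smooth case}
Let $Y$ be a smooth rigid space with a smooth lift $\bY$ to $\bB$. Its \textbf{Higgs--Tate torsor} $\cL_\bY$ sends an affinoid perfectoid $\Spa(S,S^+)\to Y$ to the set of its lifts to $B_{\mathrm{dR}}^+(S)/\xi^2$-valued points of $\bY$, see \cite{AGT} and \cite{H3}. It is a $\cT_Y$-torsor, and it is functorial in $\bY$.

If $K$ is algebraically closed and $Y$ has toric coordinates $T_i$, the lifts $[T_i^\flat]$ identify $\cL_\bY$ with the pushout of the toric tower along $\Z_p(1)^d\to\cT_Y$. Hence, for any $K$, the class of $\cL_\bY$ in $R^1\nu_\ast\cT_Y=\cT_Y\otimes\wtOm_Y$ is the identity, up to a universal sign. We normalise the action of $\cT_Y$ so that this sign is $+$. Locally on $Y$, lifts exist and all Higgs--Tate torsors are isomorphic. In this subsection, twists are formed on the constant hypercover of $Y$.

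\begin{Lemma}\label{l:translate}
Let $\cT$ be an analytic vector bundle on $Y$ and let $\cL$ be a $\cT$-torsor. The twists of a pair along any two balls in $\cL$ are \'etale-locally isomorphic as pairs.
\end{Lemma}
\begin{proof}
At a geometric point $\overline y$, the balls $\cB$ and $\cB'$ contain points $\ell$ and $\ell'$. By Lemma~\ref{l:centre}, we may assume that they have the same $V^+$. By density, there is a section $t$ of $\cT$ near $\overline y$ with $\ell+t-\ell'\in\cT^+(\overline y)$. Then $\cB+t=\cB'$ near $\overline y$, and $[b,v]\mapsto[b+t,v]$ is an isomorphism.
\end{proof}

The next proposition restates results of \cite{H} and \cite[\S4]{HX} in our language.

\begin{Proposition}\label{p:smooth}
Let $Y$ be smooth, and form twists with the Higgs--Tate torsors of local lifts.
\begin{enumerate}
\item Any twist of a $G$-Higgs bundle $(E,\theta)$ has class $\HTlog^{-1}(E,\theta)$ in $R^1\nu_\ast G$.
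\item Every $G$-torsor $V$ on $Y$ has a unique field $\theta_V$ such that $(V,\theta_V)$ is \'etale-locally the twist of a Higgs bundle. It is compatible with isomorphisms, and with pullback along morphisms of smooth spaces.
\item Any twist of $(V,\theta_V)$ along a ball in the opposite torsor $-\cL_\bY$ is \'etale.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) We may assume that $E$ is trivial. By its construction in \cite[\S4]{H}, the class $\HTlog^{-1}(E,\theta)$ is \'etale-locally represented by the cocycle $\exp\circ\,\theta\circ\rho$ on a pro-finite-\'etale Galois cover. Here $\rho$ is a cocycle with values in $\cT^+$ whose class in $\cT_Y\otimes\wtOm_Y$ is the identity. So locally, the $\cT^+$-torsor defined by $\rho$ is a ball in $\cL_\bY$. Now apply Lemma~\ref{l:translate}.

(2) Local existence follows from (1), as \eqref{eq:Heuer} is an isomorphism. For uniqueness, we may assume that $K$ is algebraically closed and that $Y$ has a toric chart. Suppose that $(V,\theta_i)$ is a twist of a Higgs field $\vartheta_i$ on the trivial torsor, for $i=1,2$. By Lemma~\ref{l:translate}, after \'etale localisation, $(V,\theta_i)$ is obtained by descent along the toric tower via the cocycle $\exp\circ\,\vartheta_i$. After going up the tower, both $\vartheta_i$ are small in the sense of \cite[Definition 6.2]{H}, since the constant in that definition is uniform in the tower \cite[Proposition 5.5]{H}. On small Higgs bundles, this descent construction is fully faithful \cite[Theorem 6.5]{H}. So the identity of $V$ comes from an isomorphism of Higgs bundles, and therefore $\theta_1=\theta_2$. By uniqueness the local fields glue, and they are preserved by isomorphisms.

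A morphism $f:Y'\to Y$ lifts locally, and then induces a map $\cL_{\bY'}\to f^\ast\cL_\bY$. Let $V$ be the twist of $(E,\theta)$ along $\cB$. Locally there is a ball in $\cL_{\bY'}$ for the pullback of $(E,\theta)$. It generates a ball in $f^\ast\cL_\bY$ with the same twist. By Lemma~\ref{l:translate} for $f^\ast\cT_Y$, this twist is locally isomorphic to the one along $f^\ast\cB$. Hence $f^\ast\theta_V=\theta_{f^\ast V}$.

(3) Locally, $(V,\theta_V)$ is the twist of a Higgs bundle along a ball $\cB$. Twisting along $-\cB$ recovers this Higgs bundle. Now apply Lemma~\ref{l:translate}.
\end{proof}

\subsection{The correspondence on germs}
Let now $X$ be any rigid space with a lift $\bX$. We use the torsor $\cL_\bullet=\cL_{\bY_\bullet}$. This is the torsor to which the balls and base points in the introduction refer.

\begin{proof}[Proof of Theorem~\ref{t:germs}]
A lift of an affinoid neighbourhood exists by Proposition~\ref{p:lifts}. Let $\ell$ be a base point. We embed both sides into the groupoid of germs of pairs. By Lemma~\ref{l:descent}, Higgs bundles form the full subgroupoid of pairs whose torsor is \'etale on $Y_0$. By Proposition~\ref{p:smooth}(2), the fields $\theta_V$ on the $Y_n$ make any $G$-torsor $V$ into a pair. So $G$-torsors form the full subgroupoid of pairs $(V,\theta)$ with $\theta=\theta_V$ on $Y_0$.

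The restriction of a twist to $Y_0$ is the twist along $\cB_0$. Hence $\Tw_\ell$ maps the first subgroupoid into the second, by definition of $\theta_V$. By Proposition~\ref{p:smooth}(3), $\Tw_{-\ell}$ maps the second into the first. These functors are quasi-inverse by Lemma~\ref{l:additive}, and natural in $G$ by Lemma~\ref{l:centre}.
\end{proof}

\subsection{The sheafified correspondence}
\begin{proof}[Proof of Theorem~\ref{t:main}, and of (1)$\Rightarrow$(2) in Theorem~\ref{t:iff}]
Let $(E,\theta)$ be a Higgs bundle on $U\in X_\et$. By Lemmas~\ref{l:base} and~\ref{l:centre}, it admits balls on an \'etale cover of $U$, and at every geometric point the twist along any ball is of the form $\Tw_\ell(E,\theta)$. By Proposition~\ref{p:change}, the classes of all these twists have the same stalks. So they glue to a section of $R^1\nu_\ast G$ over $U$. We obtain a unique morphism
\[\Psi:\Higgs_G\to R^1\nu_\ast G\]
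as in Theorem~\ref{t:iff}(2). It preserves the distinguished points. On stalks it is induced by $\Tw_\ell$, so by Theorem~\ref{t:germs} it is an isomorphism and natural in $G$. Set $\HTlog_\bX=\Psi^{-1}$. The compatibility with \eqref{eq:Heuer} on $Y_0$ is Proposition~\ref{p:smooth}(1).

It remains to prove functoriality for a morphism $f:(X',\bX')\to(X,\bX)$. This induces a map $\cL'_\bullet\to f^\ast\cL_\bullet$ over $\cT'_\bullet\to f^\ast\cT_\bullet$, which identifies $\cP'$ with $f^\ast\cP$. Let $\ox'$ be a geometric point of $X'$. Let $\sigma'$ be a centre for $f^\ast(E,\theta)$ at $\ox'$, and let $\sigma$ be a centre for $(E,\theta)$ at the image of $\ox'$. Then both $\sigma'$ and $f^\ast\sigma$ are centres with respect to the $f^\ast\cT_\bullet$-torsor $f^\ast\cL_\bullet$ on $Y'_\bullet$. The corresponding twists have underlying torsors $\Tw_{\sigma'}f^\ast(E,\theta)$ and $f^\ast\Tw_\sigma(E,\theta)$. These are isomorphic by Proposition~\ref{p:change}.
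\end{proof}

\begin{Remark}\label{r:arithmetic}
In the situation of Proposition~\ref{p:lifts}(2), the isomorphism does not depend on the choice of good hypercover over $K_0$, and it is functorial for all morphisms over $K_0$. Indeed, given $f:X'\to X$ and good hypercovers $Y'_\bullet$ and $Y_\bullet$ over $K_0$, refine the hypercover $Y'_\bullet\times_XY_\bullet$ of $X'$ by Lemma~\ref{l:good}, and apply functoriality to the two projections.
\end{Remark}

\begin{Remark}
If $X$ is a reduced affinoid with isolated singularities, there is a lift for which $\Psi$ exists and is an isomorphism for \emph{every} $G$. Indeed, using the resolutions of (F1) in Lemma~\ref{l:good}, we can take $X_1=Z_1$ to be the singular locus. Over the smooth locus, $Y_0\to X$ is an isomorphism, and Lemma~\ref{l:translate} replaces Proposition~\ref{p:change}. Over a singular point, take $z_0\in Z_1$. Then $\cL_0(z_0)$ has a single element, which lies in every ball.
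\end{Remark}

\section{Optimality}
\subsection{Two planes glued along four lines}
Both negative results use the hypersurface
\[\mathcal X=\{z(z-f)=0\},\qquad f=xy(y-x)(y-sx),\qquad s\neq0,1,\]
in affine $4$-space. It is the union of the sheets $Q_1=\{z=0\}$ and $Q_2=\{z=f\}$, both of which have coordinates $(s,x,y)$. They meet along
\[W_1=\{x=0\},\quad W_2=\{y=0\},\quad W_3=\{y=x\},\quad W_4=\{y=sx\}.\]
Any two of the $W_j$ meet in $L=\{x=y=0\}$. We call these seven smooth subspaces the \emph{pieces}.

Let $Y_0$ be the disjoint union of the pieces. Inductively, let $Y_n$ be the disjoint union of the irreducible components of $(M_n)_{\mathrm{red}}$, which are again pieces. Every point of $\mathcal X$ lies in a smallest piece, and near this point of $Y_0$ the first-vertex maps are local isomorphisms. So $Y_\bullet$ is good. By Lemma~\ref{l:descent}, Higgs bundles on the pieces, with transitive isomorphisms along the inclusions, define a Higgs bundle on $\mathcal X$. The same applies to the product of $\mathcal X$ with a smooth irreducible variety, and to the fibres of $s$.

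Fix a generator of $K\{1\}$ to identify $\wtOm$ with $\Omega^1$. We will use
\[\eta=x\,dy-y\,dx,\qquad q=\frac{xy(y-x)}{s(s-1)}.\]
Both pull back to $0$ on $W_1,W_2,W_3$. On $W_4$ we have $\eta=x^2ds$ and $q=x^3$.

\begin{Remark}\label{r:not-etale}
Glue the trivial $\G_a$-torsors on $Q_1$ and $Q_2$ via $0$ on $W_1,W_2,W_3$ and via $x^2$ on $W_4$. A function that vanishes on $W_1,W_2,W_3$ is a multiple of $q$, so it cannot restrict to $x^2$ on $W_4$. Hence this torsor is not \'etale-locally trivial along $L$, although it is \'etale on every smooth space over $\mathcal X$. So on singular spaces, Higgs fields on the trivial torsor do not suffice to describe $R^1\nu_\ast G$.
\end{Remark}

\subsection{Necessity of the Engel condition}
The implication (2)$\Rightarrow$(1) of Theorem~\ref{t:iff} follows from the next two results. In both, we write $D=\ad A$.

\begin{Proposition}\label{p:necessary}
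Suppose that Theorem~\ref{t:iff}(2) holds for $G$. Then for every geometric point $\Spa(C,C^+)$ and every $A\in\mg\otimes C$, there is $g\in G(C,C^+)$ with $\Ad(g)=1+D$ on $\ker D^2$.
\end{Proposition}
\begin{proof}
The point $A$ lies in a smooth irreducible locally closed subvariety $\Sigma\subseteq\mg$ on which the rank of $\ad^2$ is constant. Let $P\to\Sigma$ be the vector bundle of pairs $(A,B)$ with $[A,[A,B]]=0$. From now on we regard $A$ and $B$ as $\mg$-valued functions on $P$. Let $X=(\mathcal X\times P)^{\mathrm{an}}$ with the above hypercover. It lifts by Proposition~\ref{p:lifts}(1). We keep the names $Q_i,W_j,L$ for the pieces. Let $\ox$ be the geometric point of $L$ defined by the given value of $A$, by $B=0$, and by some $s\in K\setminus\{0,1\}$. We work near $\ox$, where $x$ and $B$ are small.

\emph{Step 1: A Higgs bundle.} Expanding in $x$, we find a $\mg$-valued function $R$ of $(x,A,B)$ such that
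\[e^{-x^2\ad B}(A+x^2[B,A])=A+x^3R.\]
On $Q_i$ take the trivial torsor with section $e_i$, and the Higgs field
\[\theta_1=(A+qR)\,ds,\qquad\theta_2=A\,ds+[B,A]\,\eta.\]
We have $\theta_2\wedge\theta_2=0$ because $[A,[B,A]]=0$. Glue along $W_j$ by $e_1=e_2g_j$, where
\[g_1=g_2=g_3=1,\qquad g_4=\exp(x^2B).\]
Then $\theta_2=\Ad(g_j)\theta_1$ on $W_j$, and all $g_j$ equal $1$ on $L$. We obtain a Higgs bundle $(E,\theta)$.

\emph{Step 2: Changing the base point.} Let $z_0$ be the point $\ox$ on the piece $L\subseteq Y_0$, and let $\ell\in\cL_0(z_0)$. By assumption, $\Tw_\ell(E,\theta)$ and $\Tw_{\ell+\partial_s}(E,\theta)$ are isomorphic as torsors. By Proposition~\ref{p:smooth}(2), they are then isomorphic as pairs. By Lemma~\ref{l:additive}, $E$ is therefore isomorphic to its twist $E'$ for the trivial torsor $\cT_\bullet$ with base point $\partial_s$.

We compute $E'$. The vector field $\partial_s$ is tangent to the $Q_i$ and to $W_1,W_2,W_3$, and $\partial'=\partial_s+x\partial_y$ is tangent to $W_4$. At $\ox$, the field $\theta$ sends each of them to the centre $A$, so they lie in the ball near $\ox$. Hence $e'_i=[\partial_s,e_i]$ trivialises $E'$ on $Q_i$, and $e'_1=e'_2$ on $W_1,W_2,W_3$. On $W_4$, we have $\theta_1(x\partial_y)=0$ and $\theta_2(x\partial_y)=x^2[B,A]$. Thus
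\[e'_1=[\partial',e_1]=[\partial',e_2]\,g_4,\qquad[\partial',e_2]=e'_2\exp(x^2[B,A]).\]
So $E'$ has gluing functions $g'_1=g'_2=g'_3=1$ and $g'_4=\exp(x^2[B,A])\exp(x^2B)$.

\emph{Step 3: Comparison.} An isomorphism $E\to E'$ sends $e_i$ to $e'_ih_i$ for morphisms $h_i$ from $Q_i$ to $G$, defined near $\ox$, such that $g'_jh_1=h_2g_j$ on $W_j$. Identify $Q_1$ and $Q_2$ via their coordinates and set $h=h_1^{-1}h_2$. Then $h=1$ on $W_1,W_2,W_3$. So $\log h$ is a multiple of $q$, and $h\equiv1\bmod x^3$ on $W_4$. Reducing the equation $h_1^{-1}g'_4h_1=hg_4$ modulo $x^3$, we find
\[\Ad(h_1|_L)B=B-[A,B].\]
Differentiate this along the fibres of $P\to\Sigma$ and evaluate at $\ox$, where $B=0$. We get $\Ad(h_1(\ox))=1-D$ on $\ker D^2$. So $g=h_1(\ox)^{-1}$ is as desired.
\end{proof}

\begin{Lemma}
The conclusion of Proposition~\ref{p:necessary} implies the Engel condition.
\end{Lemma}
\begin{proof}
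We use descending induction on $\dim\ker D$, for all $(C,C^+)$ at once. Set $\mh=\mg^0(A)$. If $\ker D^2=\ker D$, then $D=0$ on $\mh$ and we take $g=1$. So assume $\ker D^2\neq\ker D$. By (F3), it suffices to find $g$ over an extension $(C',C'^+)$ with $C'^+\cap C=C^+$.

Let $Z\subseteq G_C$ be the closed subgroup over $(C,\O_C)$ that acts trivially on $\ker D$. Since $A\in\ker D$, its Lie algebra $\mz$ is the centre of $\ker D$. In particular, $\mz$ is abelian and contains $A$. The action of $Z$ commutes with $D$, and $D^j$ embeds $\ker D^{j+1}/\ker D^j$ into $\ker D$. So $Z$ acts unipotently on $\mh$, and $z\mapsto\log(\Ad(z)|_\mh)$ is an analytic map on all of $Z$. Near $1$ it takes values in the linear subspace $\ad(\mz)|_\mh$. By the identity theorem, it does so on the whole identity component $Z^0$.

Let $(C',C'^+)$ be a completed algebraic closure of $C(\tau)$, endowed with the Gauss extension of the valuation of $C^+$. The substitution $\tau\mapsto\tau+1$ preserves this valuation, so it extends to an automorphism $\alpha$ of $(C',C'^+)$. The hypothesis for $\tau A$ gives $g_\tau\in G(C',C'^+)$ that acts as $1+\tau D$ on $\ker D^2$. Then
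\[g'=\alpha(g_\tau)\,g_\tau^{-1}\in G(C',C'^+)\]
acts as $1+D$ on $\ker D^2$. As $(C',\O_{C'})$-points of $Z$, the elements $g_\tau$ and $\alpha(g_\tau)$ have the same image in the underlying space of $Z$. So they lie in the same connected component, and $g'\in Z^0(C')$.

It follows that $\Ad(g')=e^{\ad(A+B)}$ on $\mh$ for some $B\in\mz\otimes_CC'$. Taking logarithms on $\ker D^2$, we see that $B$ centralises $\ker D^2$. So $\dim\ker\ad B>\dim\ker D$. By induction, there is $g_B\in G(C',C'^+)$ that acts as $e^{\ad B}$ on $\mg^0(B)$. As $\ad B$ is nilpotent on $\mh$, we have $\mh\subseteq\mg^0(B)$. Since $A$ and $B$ commute, $g=g'g_B^{-1}$ acts as $e^D$ on $\mh$.
\end{proof}

This completes the proof of Theorem~\ref{t:iff}.

\subsection{There is no canonical correspondence}
\begin{proof}[Proof of Theorem~\ref{t:not-canonical}]
Let $F$ be the completion of $\mathbb C_p(s)$ for the Gauss norm. Let $K$ be a completed algebraic closure of $F$, with Galois group $\Gamma$. We trivialise $K\{1\}$ by the $\Gamma$-invariant generator $\xi=[\epsilon]-1$, where $\epsilon$ is a compatible system of primitive $p$-power roots of unity. Let $X$ be the fibre of $\mathcal X$ over $s\in K$. It is defined over $F$, so $\Gamma$ acts on the stalks of both sheaves at the origin.

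On $X$, the form $\eta$ pulls back to $0$ on all four lines. So the trivial $\G_a$-torsor, with Higgs field $0$ on $Q_1$ and $\eta$ on $Q_2$, is a $\Gamma$-invariant Higgs bundle. A functorial extension of \eqref{eq:Heuer} would match it with the germ of a $\G_a$-torsor $V$ whose isomorphism class is $\Gamma$-invariant, such that $V|_{Q_1}$ is trivial and $V|_{Q_2}\cong V_\eta$. Here $V_\eta$ is the pushout along $\eta$ of the Higgs--Tate torsor of the standard lift of the plane. We show that the isomorphism class of any such $V$ determines a lift $\tilde s\in\bB$ of $s$.

On a line $y=cx$, any lift $\tilde c\in\bB$ of $c$ defines a section $w(\tilde c)$ of $V_\eta$, namely the class of $(\tilde x,\tilde c\tilde x)$ for any local lift $\tilde x$ of $x$. This is independent of $\tilde x$ because $\eta$ vanishes on the line. For $u\in K$ we have, with a universal sign,
\[w(\tilde c+u\xi)=w(\tilde c)\pm ux^2.\]
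Let $w_1$ be the section over $W_1$ defined by $(0,\tilde y)$, and set $w_2=w(0)$ and $w_3=w(1)$.

A trivialisation of $V|_{Q_1}$ and an isomorphism $V|_{Q_2}\cong V_\eta$ give sections $v_j$ of $V_\eta$ over $W_j$ near the origin. Other choices change all $v_j$ by the same germ of a function $h(x,y)$, and every $h$ occurs. A quadratic form in $x,y$ is freely determined by its restrictions to three lines. So we can arrange that the function $v_j-w_j$ has no quadratic term for $j=1,2,3$, and this determines the quadratic part of $h$. There is then a unique lift $\tilde s$ of $s$ such that $v_4-w(\tilde s)$ has no quadratic term.

The construction is $\Gamma$-equivariant, so $\tilde s$ is $\Gamma$-invariant. Choose $p$-power roots $s^\flat$ of $s$, and let $\chi:\Gamma\to\Z_p$ be the Kummer character, which is surjective. Write $[s^\flat]=\tilde s(1+u\xi)$ with $u\in K$. Since $\gamma[s^\flat]=[s^\flat](1+\chi(\gamma)\xi)$, we obtain
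\[\chi(\gamma)=\gamma u-u\quad\text{for all }\gamma\in\Gamma.\]
By the Ax--Sen--Tate theorem, $u$ lies in the completion of $F(s^{1/p^\infty})$. This field has the orthonormal $F$-basis $s^i$ for $i\in\Z[\tfrac1p]\cap[0,1)$, which consists of eigenvectors for $\Gamma$. The coefficient of $s^0$ in $\gamma u-u$ is $0$. Hence $\chi=0$, a contradiction.
\end{proof}

\end{document}
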